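\documentclass[a4paper,numberwithinsect]{lipics-v2021}

\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\dnmap}{\operatorname{down}}
\newcommand{\upmap}{\operatorname{up}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}

\title{The Sharp Constant for Twin-Width in Terms of the Poset Width}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Combinatorics}
\keywords{twin-width, poset, contraction sequence, probabilistic method}

\begin{document}
\maketitle

\begin{abstract}
Twin-width measures how well a graph or a poset can be contracted to one vertex while every intermediate vertex carries few errors.
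Balab\'an and Hlin\v en\'y showed that the largest twin-width of a poset of width $d$ grows linearly with $d$, and their published bounds place it between $d-1$ and about $8d$.
We determine the constant of this linear growth: the largest twin-width is $(2+2/\ln 2+o(1))\,d\approx 4.885\,d$.
The upper bound comes from random nested subdivisions of the chains, and the lower bound from a random poset whose chains are shifted against each other on many scales.
We also prove the bound $6d-6$ for every~$d$, together with an algorithm which, given a chain partition of an $n$-element poset, finds a contraction sequence of this quality in time $\cO(dn+n\log n)$.
\end{abstract}

\section{Introduction}

Twin-width is a parameter of graphs and other binary structures due to Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}.
Informally, one starts with the partition of the vertices into singletons and merges two parts at a time until one part is left.
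Two parts are joined by a \emph{red edge} whenever the relation between them is not uniform.
The twin-width is the least bound on the red degrees that can be kept throughout such a process.
Formal definitions follow in Section~\ref{sec:prel}.

Much of the interest in the parameter comes from first-order model checking, which is fixed-parameter tractable when a contraction sequence of bounded red degree is supplied~\cite{BKTW}.
Posets of bounded \emph{width} (the largest size of an antichain) were among the first examples, since for them this theorem recovers a result of Gajarsk\'y et al.~\cite{Gaj}.
The bound on the twin-width of posets of width $d$ obtained in~\cite{BKTW} was doubly exponential in~$d$.

Balab\'an and Hlin\v en\'y~\cite{BH} brought this bound down to a linear one, namely $9d-6$ in their preprint and about $8d$ in the conference version.
They also constructed posets of width $d$ and twin-width at least $d-1$, and showed that the worst case for width $2$ is exactly~$2$.
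Their averaging argument, the \emph{red potential method}, was later extended to proper mixed-thin graphs by Balab\'an, Hlin\v en\'y and Jedelsk\'y~\cite{BHJ}.
We know of no subsequent improvement for posets, and so the known upper and lower bounds differed by a factor of about~$8$.

Our main result removes this factor. We show that
\[
\max\{\tww(P): P\text{ is a poset of width }d\}\;=\;\Big(2+\frac{2}{\ln 2}+o(1)\Big)\,d
\qquad\text{as }d\to\infty
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}).
Both halves of the proof are probabilistic and need large~$d$.
For all values of~$d$, we give a short proof of the bound $6d-6$ (Proposition~\ref{pro:simple}).
The corresponding algorithm runs in time $\cO(dn+n\log n)$, compared with $\cO(dn^2)$ in the preprint of~\cite{BH}.

The constant has a simple informal explanation.
A part which is an interval of a chain has up to two red edges to each other chain ``for free'', one upwards and one downwards.
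Every further red edge is caused by a boundary between two parts of another chain, and an average part sees at most about $2d$ such boundaries.
However, the parts cannot all stay of average size while they are being merged.
De Bruijn and Erd\H os~\cite{dBE} proved that if a circle is cut at one point after another, then the upper limit of the ratio between the longest and the average piece is at least $1/\ln 2$, and that this value is attained.
We show that the same ratio governs $d$ interacting chains.

\section{Preliminaries and formal definitions}\label{sec:prel}

All posets are finite, and $[m]=\{1,\dots,m\}$.
Let $P=(X,\le_P)$ be a poset.
Two disjoint nonempty sets $u,v\subseteq X$ are \emph{homogeneous} if all pairs $(x,y)\in u\times v$ satisfy $x<_Py$, or all satisfy $y<_Px$, or all are incomparable.

\begin{definition}[twin-width of a poset]
A \emph{contraction sequence} of a set $X$ is a sequence of partitions of $X$ which starts with the singletons, ends with $\{X\}$, and in which each step (a \emph{contraction}) merges two parts.
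The \emph{red degree} of a part of a partition is the number of other parts not homogeneous with it.
The \emph{twin-width} $\tww(P)$ is the least $w$ such that all red degrees in some contraction sequence of $X$ are at most~$w$.
\end{definition}

This is the \emph{natural twin-width} of~\cite{BH}, phrased in terms of partitions.
The symmetric (matrix) twin-width of~\cite{BKTW} equals $\tww(P)$ or $\tww(P)+1$, see~\cite{BH}, so our main result holds for it as well.
Restricting a contraction sequence to a subset shows that twin-width does not increase on induced subposets.

We use two standard probabilistic tools.

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Z$ be a function of $m$ independent random variables which changes by at most $c$ when one variable is changed.
For $a>0$, each of the events $Z\ge\EE Z+a$ and $Z\le \EE Z-a$ has probability at most $\exp(-2a^2/(mc^2))$.
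\end{theorem}

\begin{theorem}[Lov\'asz local lemma, see~\cite{AS}]\label{thm:lll}
Consider finitely many events, each determined by a subset of a family of independent random variables.
Suppose that each event has probability at most $p$ and shares variables with at most $\Delta$ others.
If $\mathrm{e}p(\Delta+1)\le1$, then with positive probability none of the events occurs.
\end{theorem}

\subsection{Simple upper bound}\label{sub:simple}

Let $P$ have width~$d$. Fix a partition of $P$ into $d$ chains, which exists by Dilworth's theorem, and put
\[D=2(d-1).\]
As in~\cite{BH}, our upper bounds only merge consecutive parts of one chain until each chain is a single part.
From then on the red degrees are at most $d-1$, whatever we contract.
We differ from~\cite{BH} in keeping track of the boundaries between parts instead of the red edges.

Write $x^+$ for the successor of $x$ in its chain, and call the pair $(x,x^+)$ a \emph{gap}.
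The gaps of a chain are linearly ordered, and a set of consecutive ones is a \emph{run}.
A partition of the chains into intervals is described by its set $\cC$ of \emph{cuts}, the gaps whose ends lie in different parts.
A contraction then deletes one cut.
The \emph{inner gaps} of a part are those with both ends in it.

\begin{definition}[images and load]
For distinct chains $V,U$ we define two partial maps from the gaps of $V$ to the gaps of $U$, called \emph{image maps}:
\begin{align*}
\dnmap_{V,U}(y,y^+)=(x,x^+)&\quad\text{if } x<_Py \text{ and } x^+\not<_Py,\\
\upmap_{V,U}(y,y^+)=(x,x^+)&\quad\text{if } y^+<_Px^+ \text{ and } y^+\not<_Px.
\end{align*}
Given a set of cuts $\cC$, the \emph{load} of a set $I$ of gaps is the number of pairs $(\varphi,g)$ such that $\varphi$ is an image map, $g\in\cC$ and $\varphi(g)\in I$.
The load of a part is the load of its set of inner gaps.
\end{definition}

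There are $D$ image maps out of each chain and $D$ into each chain.
Deleting cuts never increases the load of a fixed set of gaps.

\begin{lemma}\label{lem:load}
In a partition of the chains into intervals, the red degree of a part is at most $D$ plus its load.
\end{lemma}
\begin{proof}
Let $u\subseteq U$ be a part with minimum $x_1$ and maximum~$x_2$.
It is homogeneous with the other parts of~$U$.
If a part $v$ of a chain $V\ne U$ is not homogeneous with $u$, then
\[
\text{(i) }\ x_1<_P\max v\ \text{ and }\ x_2\not<_P\min v,\qquad\text{or}\qquad
\text{(ii) }\ \min v<_Px_2\ \text{ and }\ \max v\not<_Px_1 .
\]
The parts of $V$ satisfying (i) are consecutive.
If $(y,y^+)$ is the cut between two of them, then $x_1<_Py$ and $x_2\not<_Py$, so $\dnmap_{V,U}(y,y^+)$ is an inner gap of~$u$.
Hence the number of parts of type (i) exceeds the contribution of $\dnmap_{V,U}$ to the load of $u$ by at most one.
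The same holds for type (ii) and $\upmap_{V,U}$.
It remains to sum over~$V$.
\end{proof}

Applying the averaging idea of~\cite{BH} to loads already improves the known bound.

\begin{proposition}\label{pro:simple}
Every poset of width $d$ has twin-width at most $6d-6$.
Given its $n$ elements in $d$ sorted chains, with comparisons in constant time, a contraction sequence witnessing this can be computed in time $\cO(dn+n\log n)$.
\end{proposition}
\begin{proof}
Let the \emph{potential} of a cut be the current load of the run consisting of this cut and the inner gaps of the two parts next to it.
Each gap lies in at most two such runs, and the total load is at most $D|\cC|$.
So, as long as $\cC\ne\emptyset$, some cut has potential at most $2D$, and we delete it.
The new part has load at most $2D$, and its load cannot grow afterwards.
By Lemma~\ref{lem:load}, all red degrees are at most $3D=6d-6$.

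The image maps between two chains are computed by a simultaneous scan of these chains, in total time $\cO(dn)$.
We maintain the loads of all gaps and parts, and a list of the cuts of potential at most~$2D$.
Deleting a cut changes $\cO(d)$ of these data.
Each element points to its part, and we redirect the pointers of the smaller part in every contraction, at total cost $\cO(n\log n)$.
\end{proof}

\section{Sharp upper bound for posets of width \boldmath$d$}\label{sec:upper}

We now lower the load from $2D$ to nearly $D/\ln2$, which gives the first half of the main result.

\begin{theorem}\label{thm:upper}
For every $\eta>0$ and all sufficiently large $d$, every poset of width $d$ has twin-width at most $(2+2/\ln2+\eta)\,d$.
\end{theorem}

The plan is as follows.
We first assign lengths to the gaps so that, on average, the preimage of a run is hardly longer than the run itself.
We then coarsen the chains independently at random, in such a way that at the time when parts of length about $\ell$ are allowed, the cuts have density about $1/(\ell\ln 2)$.
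Every part then has the desired load in expectation.
Since the size of the poset is not bounded in terms of~$d$, we finish by the local lemma, and for that the random choices must be local both in position and in scale.

We keep the notation of Section~\ref{sub:simple}.
A \emph{half-open} interval is one of the form $[a,b)$, and $|J|$ denotes the length of a real interval~$J$.

\subsection{Lengths of the gaps}

\begin{lemma}\label{lem:length}
There are real numbers $\mu(g)\ge1$, one for each gap $g$, such that the following hold, where $\mu$ is extended additively to sets of gaps.
\begin{enumerate}[a)]
\item For every run $I$ of a chain $U$, the preimages $\varphi^{-1}(I)$ under the $D$ image maps into $U$ are (possibly empty) runs, and $\sum_\varphi\mu(\varphi^{-1}(I))\le(D+1)\,\mu(I)$.
\item Let an image map $\varphi$ be defined on two gaps $g,g'$ of a run~$I$.
Then the gaps strictly between $\varphi(g)$ and $\varphi(g')$ have total $\mu$-value at most $(D+1)\,\mu(I)$.
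\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the matrix whose entry $A_{h,g}$ is the number of image maps sending $g$ to~$h$.
Its column sums are at most $D$, so the series $\mu=\sum_{i\ge0}(A/(D+1))^i\,\mathbf 1$ converges.
It satisfies $\mu=\mathbf 1+A\mu/(D+1)$, whence $\mu\ge\mathbf 1$ and $A\mu\le(D+1)\mu$.

a) The inequality is obtained by summing $A\mu\le(D+1)\mu$ over~$I$.
The index of $\dnmap_{V,U}(y,y^+)$ among the gaps of $U$ is the number of elements of $U$ below $y$, and the image is defined exactly when this number is neither $0$ nor~$|U|$.
The number is nondecreasing in $y$, so preimages of runs are runs.
Reversing the order of $P$ exchanges the two kinds of image maps, which settles the other kind.

b) By the same symmetry, let $\varphi=\dnmap_{V,U}$, and let $g=(y,y^+)$ precede $g'=(z,z^+)$.
If $h=(x,x^+)$ lies strictly between their images, then $x^+\not<_Py$ and $x^+<_Pz$.
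Hence $\upmap_{U,V}(h)$ is defined and belongs to~$I$.
Now apply~a).
\end{proof}

\subsection{Random nested sets with local dependence}

Fix $0<\varepsilon\le1/10$ and put $\ell_t=(1+\varepsilon)^t$.
A \emph{site} is a pair $(t,b)$ of integers with $t\ge0$.
Its \emph{level} is $t$ and its \emph{location} is the real number~$b\ell_t$.

\begin{lemma}\label{lem:nets}
There is an integer $K=K(\varepsilon)$ and a family of independent random variables, one for each site, which determine sets $\RR\supseteq S_0\supseteq S_1\supseteq\cdots$ and numbers $Y_t(J)$, for all $t\ge0$ and all nonempty intervals $J$ with $|J|\le\ell_t$, with the following properties.
\begin{enumerate}[a)]
\item $S_0$ meets every half-open interval of length $1$, and $S_t$ meets every half-open interval of length $(1+2\varepsilon)\ell_t$.
\item The number of points of $S_t$ in $J$ is at most $Y_t(J)$. Moreover, $Y_t(J)\le K$ and
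\[\EE\, Y_t(J)\le \frac{|J|}{\ell_t\ln2}+4\varepsilon .\]
\item $Y_t(J)$ depends only on the sites with level in $[t,t+K]$ and location at distance less than $K\ell_t$ from~$J$.
\end{enumerate}
\end{lemma}

In the proof, every site proposes a random system of nested grids, and nearby sites agree on one proposal with high probability.
Reaching such an agreement through random priorities is a familiar device from random partitions of metric spaces~\cite{CKR}.

\begin{proof}
Fix an integer $h$ with $(1+\varepsilon)^h\ge\varepsilon^{-2}$. A large integer $H=H(\varepsilon)$ will be chosen below.

\emph{Grids.}
The variable of a site $s$ consists of three independent uniform numbers from $[0,1)$: a \emph{priority}, and numbers $\psi$ and $\zeta$.
Let $s$ have level $t'$ and put $\Lambda=2^\psi\ell_{t'}$.
For $0\le t\le t'$ define
\[
\Gamma_t(s)=\zeta\Lambda+2^{-i}\Lambda\,\ZZ,\qquad\text{where the integer $i\ge0$ satisfies }\ \ell_t/2<2^{-i}\Lambda\le\ell_t .
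\]
These grids decrease with~$t$ under inclusion.
The spacing of $\Gamma_t(s)$ is $2^{-\psi'}\ell_t$ with $\psi'$ uniform in $[0,1)$, and given $\psi$, the shift is uniform modulo the spacing.
As $\int_0^12^x\,dx=1/\ln2$, an interval $J$ contains on average exactly $|J|/(\ell_t\ln2)$ points of $\Gamma_t(s)$.

\emph{Leaders.}
The \emph{candidates} of a site $(t,b)$ are the $H^2$ sites $(t',b')$ with
\[
0\le t'-t<H\qquad\text{and}\qquad 0\le b'-\lfloor b\ell_t/\ell_{t'}\rfloor<H .
\]
Its \emph{leader} $s(t,b)$ is the candidate of highest priority, ties being broken lexicographically.
Its \emph{territory} is the interval $[b\ell_t,(b+2)\ell_t)$.
Put
\[
N_t=\bigcup_{b\in\ZZ}\Big(\Gamma_t(s(t,b))\cap[b\ell_t,(b+2)\ell_t)\Big),\qquad M_t=N_t\cup N_{t+1}\cup\dots\cup N_{t+h}.
\]
Each site of level $t$ contributes at most four points to $N_t$.
Every half-open interval of length $\ell_t$ lies in a territory of level $t$, and therefore meets~$N_t$.

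\emph{Nesting.}
Let $f_0$ be the identity on $M_0$.
For $t\ge1$ and $p\in M_t$, let $f_t(p)=f_{t-1}(p')$, where $p'$ is the point of $M_{t-1}$ nearest to $p$ (the left one in case of a tie).
The sets $S_t=f_t(M_t)$ are nested, and
\[
|f_t(p)-p|\le\ell_0+\dots+\ell_{t-1}\le\ell_t/\varepsilon\qquad\text{for all }p\in M_t.
\]
A point $p\in N_t$ belongs to $M_{t'}$ whenever $\max(0,t-h)\le t'\le t$.
So either $f_t(p)=p$, or $t>h$ and $f_t(p)=f_{t-h}(p)$.
By the choice of~$h$,
\[
|f_t(p)-p|\le\varepsilon\ell_t\qquad\text{for all }p\in N_t .
\]
Together with $S_0\supseteq N_0$, this proves~a).

\emph{Counting.}
Let $J'\subseteq J''$ be the closed neighbourhoods of $J$ of radii $\varepsilon\ell_t$ and $\ell_t/\varepsilon$.
Define $Y_t(J)$ as the number of points of $N_t$ in $J'$ plus the number of points of $M_t\setminus N_t$ in $J''$.
By the last two displayed estimates, $S_t$ has at most $Y_t(J)$ points in~$J$.

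Call a site \emph{relevant} if its level is in $[t,t+h]$ and its territory meets~$J''$.
There is an integer $C$, depending on $\varepsilon$ but not on $H$, such that there are at most $C$ relevant sites and their locations differ by at most~$C\ell_t$.
Thus $Y_t(J)\le4C$, and $Y_t(J)$ is determined by the candidates of the relevant sites.
Once $H$ is fixed, c) and the bound $Y_t(J)\le K$ follow for large~$K$.

The relevant sites have at least $(H-h)(H-C-1)$ candidates in common, and at most $(H+h)(H+C+1)$ candidates altogether.
They all have the same leader if the highest priority among all these candidates belongs to a common one.
We choose $H$ so that they have the same leader with probability at least $1-\varepsilon/(4C)$.

If $s$ is such a common leader, then $N_{t'}\cap J''=\Gamma_{t'}(s)\cap J''$ for $t\le t'\le t+h$.
Since the grids are nested, $M_t\setminus N_t$ then misses $J''$, and $Y_t(J)$ is the number of points of $\Gamma_t(s)$ in~$J'$.
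The grids are independent of the priorities, and so
\[
\EE\,Y_t(J)\le\frac{|J|+2\varepsilon\ell_t}{\ell_t\ln2}+4C\cdot\frac{\varepsilon}{4C}\le\frac{|J|}{\ell_t\ln2}+4\varepsilon .\qedhere
\]
\end{proof}

\subsection{Bounding all loads at once}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $0<\varepsilon\le1/10$. In this proof, the constants in $\cO(\cdot)$ and $\Omega(\cdot)$ depend only on~$\varepsilon$.
Give each chain its own copy of the real line, and represent its gaps $g$, in their order, by consecutive half-open \emph{segments} of the lengths $\mu(g)$ from Lemma~\ref{lem:length}.
On each of these lines take an independent copy of the construction of Lemma~\ref{lem:nets}.

Choose $T$ such that $\ell_T$ exceeds the total length of all segments.
For $0\le t\le T$, let $\cC_t$ be the set of gaps whose segment meets the set $S_t$ of their chain, and let $\cC_{T+1}=\emptyset$.
These sets are nested, and $\cC_0$ contains all gaps because $\mu\ge1$.
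Our contraction sequence passes from $\cC_t$ to $\cC_{t+1}$ by deleting cuts one by one in any order. We call this \emph{stage~$t$}.

A \emph{test} is a pair $(t,I)$, where $0\le t\le T$ and $I\neq\emptyset$ is the set of all gaps of some chain whose segments lie in the interval $[j\varepsilon\ell_t,\ j\varepsilon\ell_t+(1+5\varepsilon)\ell_t]$, for some $j\in\ZZ$.
Consider a part which occurs in stage $t$ and is not a singleton.
If $t<T$, the segments of its inner gaps form an interval missing $S_{t+1}$, so their total length is less than $(1+2\varepsilon)\ell_{t+1}\le(1+4\varepsilon)\ell_t$.
The last bound holds for $t=T$ as well.
Hence the inner gaps are contained in $I$ for some test $(t,I)$, and the load of the part is at most the load of $I$ with respect to~$\cC_t$.

\emph{One test.}
Fix a test $(t,I)$.
For each of the $D$ image maps $\varphi$ into the chain of $I$, the segments of $\varphi^{-1}(I)$ form an interval $J_\varphi$, and $\sum_\varphi|J_\varphi|\le(D+1)(1+5\varepsilon)\ell_t$ by Lemma~\ref{lem:length}a).
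Divide each $J_\varphi$ into pieces of length $\ell_t$ and at most one shorter piece.
For $D\geq3$ there are at most $3D$ pieces in total.
Let $Z$ be the sum of $Y_t(J)$ over all pieces $J$, each evaluated on its own line.
The load of $I$ with respect to $\cC_t$ is at most $Z$, and
\[
\EE Z\le\frac{(D+1)(1+5\varepsilon)}{\ln2}+12\varepsilon D .
\]
We say that the test \emph{uses} the sites which Lemma~\ref{lem:nets}c) lists for its pieces.
It uses $\cO(D)$ sites.
Since each line carries at most two of the intervals $J_\varphi$, a site is listed for $\cO(1)$ pieces, and changing its variable changes $Z$ by $\cO(1)$.
The test \emph{fails} if $Z\ge\EE Z+\varepsilon D$.
By Theorem~\ref{thm:mcd}, this has probability at most $\exp(-\Omega(D))$.

\emph{Dependencies.}
We claim that a site $s$, on the line of a chain $V$, is used by $\cO(D^2)$ tests.
Suppose that $(t,I)$ uses~$s$. There are at most $K+1$ possibilities for~$t$.
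Let $W$ be the interval of radius $K\ell_t$ around the location of~$s$.
For one of the $D$ image maps $\varphi$ out of $V$, the set $I$ contains $\varphi(g)$ for a gap $g$ whose segment meets~$W$.

Fix $t$ and $\varphi$.
With at most two exceptions, the segments meeting $W$ lie inside $W$, and the gaps of the latter form a run of length at most $2K\ell_t$.
By Lemma~\ref{lem:length}b), the segments of the images of this run, apart from the first and the last image, lie in an interval of length at most $2K(D+1)\ell_t$.
This interval accounts for $\cO(D)$ tests, and each of the at most four remaining images for $\cO(1)$ tests.
The claim follows.

Each test thus shares sites with $\cO(D^3)$ others.
For large $D$, Theorem~\ref{thm:lll} gives an outcome in which no test fails.
By Lemma~\ref{lem:load}, all red degrees are then at most
\[
D+\frac{(D+1)(1+5\varepsilon)}{\ln2}+13\varepsilon D .
\]
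As $D+1<2d$, this is at most $(2+2/\ln 2+\eta)d$ if $\varepsilon$ is small enough.
\end{proof}

\section{Matching lower bound}\label{sec:lower}

The second half of the main result says that the constant of Theorem~\ref{thm:upper} is best possible, also among contraction sequences which ignore the chains.

\begin{theorem}\label{thm:lower}
For every $\eta>0$ and all sufficiently large $d$, there is a poset of width $d$ and twin-width at least $(2+2/\ln2-\eta)\,d$.
\end{theorem}

The lower bound of~\cite{BH} looks only at the first contraction, whereas we follow the sequence through many part sizes.
Our poset consists of $d$ chains shifted against each other, and each shift has a random and a deterministic summand.
The random one prevents the cuts in different chains from being aligned, and forces the parts to be short and to stay within chains.
The deterministic one prevents a different saving, in which groups of mutually interacting parts take turns in being coarsened.

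\subsection{The random poset}

Fix an integer $r\ge4$ and define the constants
\[
k=r^{r+1},\qquad N=k^3,\qquad R=2^r,\qquad L=R^2(100k)^{8kN+1},\qquad \sigma=8kL .
\]
For $j\in[k]$ let $\kappa(j)=\lceil jr/k\rceil\in[r]$.
Put $\delta_{ii}=0$, and for $1\le i<j\le k$ put
\[
b_{ij}=r^{\kappa(j)}\,i/k,\qquad \delta_{ij}=\delta_{ji}=k(j-i)+b_{ij}.
\]
Then $0\le b_{ij}\le k$ and $\delta_{ij}\le k^2$, and $\sigma\delta_{ij}$ is an integer.
The triangle inequality $\delta_{il}\le\delta_{ij}+\delta_{jl}$ holds.
Indeed, let $i,j,l$ be distinct and $i<l$.
If $i<j<l$, it follows from $b_{il}\le b_{jl}$, and otherwise the linear terms leave a slack of at least~$2k$.

\begin{definition}[the random poset]
Let $d$ be a multiple of $k$.
Take $d$ chains, divided into \emph{classes} $1,\dots,k$ of equal size.
Each chain has one element of every \emph{height} in $[N\sigma]$ and is ordered by height.
We denote the height of $x$ by $\bar x$, and the set of all elements by~$X$.
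For each ordered pair of distinct chains $U,V$, of classes $i,j$ (possibly equal), choose $\xi_{UV}\in[\sigma]$ uniformly and independently.
For $x\in U$ and $y\in V$ declare
\[
x<_Py\iff \bar y-\bar x\ge a_{UV},\qquad\text{where }a_{UV}=\sigma(1+\delta_{ij})+\xi_{UV}.
\]
\end{definition}

The shifts $a_{UV}$ are positive.
For distinct chains $U,V,W$ of classes $i,j,l$ we have $a_{UV}+a_{VW}\ge\sigma(2+\delta_{il})\ge a_{UW}$.
So every outcome $P$ is a poset.
Its width is $d$, since elements of equal height form an antichain.

Call a height $z$ \emph{central} if $(k^2+2)\sigma<z\le(N-k^2-2)\sigma$.
Adding a shift to a central height, or subtracting one from it, always gives a height in $[N\sigma]$.
For a finitely supported function $g\colon[k]\times\ZZ\to\RR$, let $\Sigma g$ be the sum of its values and $\|g\|^2$ the sum of their squares, and define
\[
Q(g)=\frac1\sigma\sum_{i\ne j}\ \sum_{z\in\ZZ}\ \sum_{\xi=1}^{\sigma}g(i,z)\,g\big(j,\,z+\sigma(1+\delta_{ij})+\xi\big),
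\]
where the first sum is over ordered pairs.
The numbers $b_{ij}$ were chosen to make this quadratic form almost positive semidefinite.

\begin{lemma}\label{lem:psd}
\begin{enumerate}[a)]
\item Every finitely supported $g$ satisfies $Q(g)\ge-\dfrac{9k}{\sqrt r}\,\|g\|^2$.
\item If $g$ is supported on central heights, then $Q(g)\ge\Big(1-\dfrac1k\Big)\dfrac{(\Sigma g)^2}{N\sigma}-\dfrac{9k}{\sqrt r}\,\|g\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Write $\ii=\sqrt{-1}$. For $\omega\in[-\pi,\pi]$ put $\hat g_j(\omega)=\sum_zg(j,z)e^{-\ii\omega z}$, $\theta=\sigma\omega$ and $\chi=\frac1\sigma\sum_{\xi=1}^\sigma e^{\ii\omega(\sigma+\xi)}$.
By Parseval's identity,
\[
Q(g)=\frac1{2\pi}\int_{-\pi}^{\pi}\ \sum_{i\ne j}\overline{\hat g_i(\omega)}\;\chi e^{\ii\theta\delta_{ij}}\;\hat g_j(\omega)\,d\omega .
\]
Since $Q(g)$ is real, the matrix in the integrand can be replaced by its Hermitian part.
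This part is $(A+\overline A)/2$, where $A$ is the Hermitian matrix with zero diagonal and $A_{ij}=\chi e^{\ii\theta\delta_{ij}}$ for $i<j$.
The matrices $A$ and $\overline A$ have the same eigenvalues.
Conjugation by a diagonal unitary matrix removes the factors $e^{\ii\theta k(j-i)}$ and turns $A$ into the Hermitian matrix $G$ with zero diagonal and $G_{ij}=\chi e^{\ii\theta b_{ij}}$ for $i<j$.
It therefore suffices to show, for every $\omega$, that all eigenvalues of $G$ are at least $-9k/\sqrt r$.

We use the estimate for geometric sums
\begin{equation}\label{eq:geom}
\Big|\sum\nolimits_{p=1}^{m}e^{\ii\alpha p}\Big|\le\pi/|\alpha|\qquad(0<|\alpha|\le\pi).
\end{equation}
If $|\theta|>r$, it gives $|\chi|\le\pi/r$, and the operator norm of $G$ is at most $\pi k/r$.
So let $|\theta|\le r$.
Call an index $j$ \emph{low} if $|\theta|r^{\kappa(j)}\le1/r$, \emph{high} if $|\theta|r^{\kappa(j)}\ge r$, and \emph{middle} otherwise.
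The low indices form an initial segment of $[k]$.
The middle ones have at most two values of $\kappa$, so there are at most $2k/r$ of them.
Write
\[G=G_0+\chi B+\overline\chi B^*,\]
where $G_0$ keeps the entries of $G$ with both indices low, and where $B_{ij}=e^{\ii\theta b_{ij}}$ if $i<j$ and $j$ is not low, and $B_{ij}=0$ otherwise.

For low $i<j$ we have $|G_{ij}-1|\le|\chi-1|+|\theta|b_{ij}\le2|\theta|+1/r\le2/r$.
The all-ones matrix with its diagonal set to zero has no eigenvalue below $-1$.
Hence $G_0$ has no eigenvalue below $-1-2k/r$.

If neither $j$ nor $j'$ is low, then
\[
(B^*B)_{jj'}=\sum_{p=1}^{\min(j,j')-1}e^{\ii\alpha p},\qquad\text{where }\alpha=\theta\,\big(r^{\kappa(j')}-r^{\kappa(j)}\big)/k\ \text{ and }\ |\alpha|\le1 .
\]
All other entries of $B^*B$ vanish.
If $\kappa(j)\ne\kappa(j')$ and one of $j,j'$ is high, then $|\alpha|\ge r/(2k)$, and the entry has modulus at most $2\pi k/r$ by~\eqref{eq:geom}.
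Each row has at most $2k/r$ further nonzero entries, of modulus at most $k$.
Thus the absolute row sums of $B^*B$ are at most $(2\pi+2)k^2/r\le9k^2/r$, and the operator norm of $B$ is at most $3k/\sqrt r$.
As $|\chi|\le1$, all eigenvalues of $G$ are at least $-1-2k/r-6k/\sqrt r\ge-9k/\sqrt r$.

b) Let $\mathbf 1$ be the indicator function of $[k]\times[N\sigma]$ and $\gamma=\Sigma g/(kN\sigma)$.
Since the support of $g$ is central,
\[
Q(g-\gamma\mathbf 1)=Q(g)-2\gamma(k-1)\Sigma g+\gamma^2Q(\mathbf 1).
\]
From $Q(\mathbf 1)\le k(k-1)N\sigma$ we get $Q(g)\ge Q(g-\gamma\mathbf 1)+\gamma(k-1)\Sigma g$.
Now apply a) and $\|g-\gamma\mathbf 1\|\le\|g\|$.
\end{proof}

\subsection{Structure of the parts}

From now on $r$ is fixed and $d$ is large in terms of~$r$.
The number $N\sigma$ of elements in a chain does not depend on~$d$.
Hence there are only $\exp(\cO(d\log d))$ contraction sequences, against about $d^2$ independent shifts.
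This allows us to replace red degrees by their expectations.

\begin{definition}[tame sequences]
Let $\cR$ be a fixed partition of a subset of $X$, and let $x\ne y$ lie in the same part.
We denote by $\rho_\cR(x,y)$ the expected number of other parts of $\cR$ which are not homogeneous with $\{x,y\}$ in the random poset.
The partition is \emph{$w$-tame} if $\rho_\cR(x,y)\le w$ for all such $x,y$.
A contraction sequence is $w$-tame if all its partitions are.
\end{definition}

Tameness does not refer to any particular outcome of the random poset.

\begin{lemma}\label{lem:tame}
Let $d$ be sufficiently large, $p=\lceil d^{4/5}\rceil$ and $q=d/k-2p$.
There are an outcome $P$ of the random poset and a set $X'$, the union of $q$ chains from each class, such that $X'$ has a $(\tww(P)+d^{4/5})$-tame contraction sequence.
\end{lemma}
\begin{proof}
A \emph{configuration} consists of a contraction sequence of $X$, of $p$ disjoint pairs $\{x_i,y_i\}$, and of partitions $\cR_1,\dots,\cR_p$ from the sequence such that $x_i,y_i$ share a part of~$\cR_i$.
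With $n=|X|=N\sigma d$, there are at most $n^{2n+3p}=\exp(\cO(d\log d))$ configurations.

For a fixed configuration, let $Z$ be the sum over $i$ of the number of other parts of $\cR_i$ not homogeneous with $\{x_i,y_i\}$.
A change of $\xi_{UV}$ can only affect a pair and a part which both meet $U\cup V$, so it changes $Z$ by at most $(2N\sigma)^2$.
By Theorem~\ref{thm:mcd}, the probability that $Z\le\EE Z-d^{8/5}$ is at most $\exp(-\Omega(d^{6/5}))$.
Hence there is an outcome $P$ in which $Z>\EE Z-d^{8/5}$ for all configurations.

Take an optimal contraction sequence of this~$P$.
Call a pair $\{x,y\}$ \emph{bad} if it lies in one part of some partition $\cR$ of the sequence with $\rho_\cR(x,y)>\tww(P)+d^{4/5}$.
Any $p$ disjoint bad pairs would give a configuration with $Z>p\cdot\tww(P)$.
This is impossible, because each summand of $Z$ is at most the red degree of a part.
So some set of fewer than $2p$ elements meets all bad pairs.

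Delete $2p$ chains from each class, among them all chains meeting this set.
Restrict the sequence to the remaining set $X'$, omitting repeated partitions.
Restriction does not increase the values $\rho_\cR(x,y)$, and no bad pair is left.
\end{proof}

We next show that a tame partition with many parts has only short parts.

\begin{lemma}\label{lem:local}
Let $X'$ be the union of $q$ chains from each class, with $q$ sufficiently large.
Let $\cR$ be a $6kq$-tame partition of $X'$ with at least $|X'|/R^2$ parts.
Then every part of $\cR$ lies in one chain, and the heights of its elements differ by at most~$L$.
\end{lemma}
\begin{proof}
For $i\in[k]$ and $m\in[8N]$, the \emph{cell} $(i,m)$ consists of the $q\sigma/8$ elements of $X'$ of class $i$ with height in $((m-1)\sigma/8,\,m\sigma/8]$.
We \emph{link} the cells $(i,m)$ and $(j,m')$ by an undirected edge if $m'-m-8(1+\delta_{ij})\in[3,5]$.
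For $x$ in the former cell and $y$ in the latter we then have
\begin{equation}\label{eq:link}
\sigma/4\le\bar y-\bar x-\sigma(1+\delta_{ij})\le3\sigma/4 .
\end{equation}
The resulting graph on the $8kN$ cells is connected.
Indeed, cells of one class whose indices differ by $11$ or $12$ are linked, so consecutive cells of a class have a common neighbour.
Also, the cell $(i,1)$ is linked to a cell of every other class.

Call a cell \emph{$\beta$-rich} if it meets at least $\beta q\sigma/8$ parts.
Let $\operatorname{dist}(x,y)=|\bar x-\bar y|$ if $x,y$ are in the same chain, and $\operatorname{dist}(x,y)=\infty$ otherwise.
We claim the following for $100k/L\le\beta\le1$.
\begin{quote}
$(*)$ If a cell $C$ is $\beta$-rich and is linked to a cell $C'$, then $\operatorname{dist}(x,y)\le96k/\beta$ whenever $x\in C'$ and $y$ is in the part of~$x$.
\end{quote}
Assume $y\neq x$, and choose one element of $C$ from every part meeting~$C$.
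Discard those in the part of $x$ and those in the chains of $x$ and~$y$.
We have discarded at most $\sigma/4+1$ elements, so for large $q$ at least $\beta q\sigma/16$ remain.
Let $z$ be one of them, and suppose that $C$ is lower than $C'$, the other case being symmetric.

By \eqref{eq:link}, the event $z<_Px$ has probability between $1/4$ and~$3/4$.
If $x,y$ are in different chains, then the event $z<_Py$ is independent of it, and exactly one of the two occurs with probability at least~$1/4$.
If they are in the same chain, then by \eqref{eq:link} exactly one occurs for at least $\min(|\bar x-\bar y|,\sigma/4)$ of the $\sigma$ values of the relevant shift.
Whenever exactly one occurs, the part of $z$ is not homogeneous with $\{x,y\}$.
Consequently,
\[
6kq\ge\rho_\cR(x,y)\ge\frac{\beta q}{16}\,\min\big(\operatorname{dist}(x,y),\,\sigma/4\big).
\]
Since $\sigma/4>L\ge96k/\beta$, this proves~$(*)$.

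In the situation of $(*)$, every part has at most $96k/\beta+1\le100k/\beta$ elements in $C'$, so $C'$ is $\beta/(100k)$-rich.
By averaging, some cell is $R^{-2}$-rich.
By connectivity, all cells are $\beta$-rich for $\beta=R^{-2}(100k)^{-8kN}=100k/L$.
One more application of $(*)$ to each cell proves the lemma.
\end{proof}

\subsection{Counting the contractions}

The constant $1/\ln 2$ enters through the next lemma.
It is a truncated version of the doubling argument of de Bruijn and Erd\H os~\cite{dBE}.
The truncation will keep the error term of Lemma~\ref{lem:psd} small.
For a contraction $e$, let $u_e$ be the part that it creates.

\begin{lemma}\label{lem:labels}
In any contraction sequence of a set of $b\ge R$ elements, the contractions $e$ can be given labels $\lambda(e)\in\{0,\dots,R\}$ such that
\begin{enumerate}[a)]
\item $\lambda(e)\le|u_e|-2$ for all $e$,
\item for each $s\in[R]$, at most $4b/s$ contractions have label at least $s$, and
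\item $\sum_e\lambda(e)\ge(r-2)\,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The parts occurring in the sequence form a binary tree under inclusion.
For $s\ge1$, let $m(s)$ be the number of maximal ones among the parts of size at most~$s$.
These partition the set, and exactly $m(s)-1$ contractions create a part of size greater than~$s$.
We first show that every integer $S\ge1$ satisfies
\begin{equation}\label{eq:window}
\sum_{s=S}^{2S-1}\min\big(m(s),\,2b/S\big)\ge b .
\end{equation}
Let $m=m(2S)$, and let $c_1,\dots,c_m\le2S$ be the sizes of the corresponding parts.
For $S\le s<2S$ we have $m(s)\ge m'(s)$, where $m'(s)=m+|\{i:c_i>s\}|\le 2m$.
If $m\ge b/S$, then each term of \eqref{eq:window} is at least $b/S$.
Otherwise $m'(s)\le2b/S$, and the sum is at least
\[
\sum_{s=S}^{2S-1}m'(s)=\sum_{i=1}^m\big(S+\max(0,c_i-S)\big)\ge\sum_{i=1}^mc_i=b .
\]

For $s\in[R]$ put $\nu(s)=\min\big(m(s+1)-1,\lfloor4b/s\rfloor\big)$, which is nonincreasing in~$s$.
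Sort the contractions by nonincreasing $|u_e|$, and give the $i$-th one the label $|\{s\in[R]:\nu(s)\ge i\}|$.
Exactly the first $\nu(s)$ contractions have label at least $s$, and they create parts of size at least $s+2$.
This gives a) and~b).
Finally, \eqref{eq:window} for $S=2,4,\dots,R/2$ yields
\[
\sum_e\lambda(e)=\sum_{s=1}^R\nu(s)\ge\sum_{s=2}^{R+1}\min\big(m(s),4b/s\big)-R\ge(r-1)b-R\ge(r-2)b .\qedhere
\]
\end{proof}

In the final count, we charge each interacting pair of contractions to the earlier one, and expand the minimum of their labels into a sum of products.
The same treatment of a ``minimum kernel'' is used for scheduling by Cole, Correa, Gkatzelis, Mirrokni and Olver~\cite{Cole}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r$ be large in terms of $\eta$, and let $d$ be a large multiple of~$k$.
Take $P$, $q$, $X'$ and the $w$-tame sequence from Lemma~\ref{lem:tame}, where $w=\tww(P)+d^{4/5}$.
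Note that $kq=d-o(d)$ and $|X'|=kqN\sigma$.
Since $2+2/\ln2<5$, we may assume $\tww(P)\le5d$, and hence $w\le6kq$.

\emph{Blocks.}
Stop the sequence when it has exactly $|X'|/R^2$ parts, and call these parts \emph{blocks}.
We only consider the contractions made up to this moment.
By Lemma~\ref{lem:local}, each block lies in one chain and its heights differ by at most~$L$.
A block is \emph{good} if it has at least $R$ elements and all its heights are central.
The blocks with fewer than $R$ elements cover at most $|X'|/R$ elements.
Those with a non-central height cover at most $2(k^2+3)\sigma\le3N\sigma/k$ elements of each chain.

Label the contractions inside each good block according to Lemma~\ref{lem:labels}.
Let $z_s$ be the number of contractions with label at least $s$, and let $Z$ be the sum of all labels. Then
\begin{equation}\label{eq:Z}
Z=\sum_{s=1}^Rz_s\ge(r-2)\Big(1-\frac1R-\frac3k\Big)\,kqN\sigma .
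\end{equation}

Two blocks $B,B'$ of distinct classes $i,j$ \emph{face} each other if, possibly after exchanging them,
\[
0\le\bar y-\bar x-\sigma(1+\delta_{ij})\le\sigma\qquad\text{for all }x\in B,\ y\in B'.
\]
Two contractions face each other if their blocks do.
Let $B$ be a good block of class $i$ with lowest element~$x$, and let $j\neq i$.
Every $y\in X'$ of class $j$ with $\bar y-\bar x-\sigma(1+\delta_{ij})\in[2L,\sigma-L]$ lies in a block facing~$B$.
There is a symmetric range of heights below $B$, and both ranges are contained in $[N\sigma]$.
So the blocks facing $B$ have at least $2(k-1)q(\sigma-3L)$ elements in total.

\emph{One contraction.}
Let $B\subseteq U$ and $B'\subseteq V$ be facing blocks, with $B$ the lower one.
Consider a subset of $B$ with extreme heights $x_1\le x_2$ and a subset of $B'$ with extreme heights $y_1\le y_2$.
They are not homogeneous if $y_1-x_2<a_{UV}\le y_2-x_1$, and all integers in this range are possible values of $a_{UV}$.
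This event therefore has probability $\big((x_2-x_1)+(y_2-y_1)\big)/\sigma$.

Now let $e$ be a labelled contraction inside a block $B$.
Let $\cR$ be the partition right after $e$, and let $x,y$ be the lowest and the highest element of~$u_e$.
By the previous paragraph, a part $v\in\cR$ inside a block facing $B$, whether above or below, contributes to $\rho_\cR(x,y)$ at least
\[
\frac{(|u_e|-1)+(|v|-1)}{\sigma}\ge\frac{|v|+\lambda(e)}{\sigma}.
\]
Let $F(e)$ be the number of labelled contractions which face $e$ and come later than~$e$.
Each of them lowers the number of parts in the blocks facing $B$ by one, so there are at least $F(e)$ such parts~$v$.
Summing over $v$ and using $\rho_\cR(x,y)\le w$, we obtain
\begin{equation}\label{eq:one}
w_0\ge\lambda(e)F(e)/\sigma,\qquad\text{where }\ w_0=w-2(k-1)q\,(1-3L/\sigma).
\end{equation}

\emph{All contractions.}
Multiply \eqref{eq:one} by $\lambda(e)$ and sum over~$e$.
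Each unordered facing pair $\{e,e'\}$ of labelled contractions contributes to $\sum_e\lambda(e)^2F(e)$ the squared label of its earlier member, which is at least $\min(\lambda(e),\lambda(e'))^2$.
Let $F_s$ be the number of unordered facing pairs with both labels at least~$s$.
As $m^2=\sum_{s=1}^m(2s-1)$, we get
\begin{equation}\label{eq:all}
w_0Z\ge\sum_{s=1}^R(2s-1)\,F_s/\sigma .
\end{equation}

To estimate $F_s$, let $\nu_B$ be the number of contractions with label at least $s$ inside a block $B$, with $\nu_B=0$ if $B$ is not good.
Give each element of $B$ the weight $\nu_B/|B|$, which is at most $4/s$ by Lemma~\ref{lem:labels}b).
Let $g(i,z)$ be the total weight of the elements of class $i$ and height~$z$.
Then $g$ is supported on central heights, and
\[
0\le g\le4q/s,\qquad\Sigma g=z_s,\qquad\|g\|^2\le4qz_s/s .
\]
The quantity $\sigma Q(g)$ is the sum of the products of weights over the pairs of elements $(x,y)$, of distinct classes $i,j$, for which $\xi=\bar y-\bar x-\sigma(1+\delta_{ij})$ belongs to $[\sigma]$.
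If $2L\le\xi\le\sigma-2L$, then the blocks of $x$ and $y$ face each other.
An unordered pair of facing blocks $B,B'$ receives at most $\nu_B\nu_{B'}$ in this way, so these terms add up to at most~$F_s$.
The at most $4L$ other values of $\xi$ contribute at most $z_s\cdot4L\cdot k\cdot4q/s=2\sigma qz_s/s$.
By Lemma~\ref{lem:psd}b) and $2\le k/\sqrt r$,
\[
\frac{F_s}{\sigma}\ge Q(g)-\frac{2qz_s}{s}\ge\Big(1-\frac1k\Big)\frac{z_s^2}{N\sigma}-\frac{37kq}{\sqrt r}\cdot\frac{z_s}{s}.
\]

Since $\sum_{s=1}^R\frac1{2s-1}\le1+\frac12\ln(2R)\le\frac12(r\ln2+3)$, the Cauchy--Schwarz inequality gives $\sum_s(2s-1)z_s^2\ge2Z^2/(r\ln2+3)$.
We substitute these estimates into \eqref{eq:all}, divide by $Z$ and use~\eqref{eq:Z}:
\[
\frac{w_0}{kq}\ \ge\ \Big(1-\frac1k\Big)\Big(1-\frac1R-\frac3k\Big)\frac{2(r-2)}{r\ln2+3}-\frac{74}{\sqrt r}.
\]
As $r\to\infty$, the right-hand side tends to $2/\ln2$, while $(w-w_0)/(kq)=2(1-\frac1k)(1-\frac3{8k})$ tends to~$2$.
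For our large $r$ we thus have $w\ge(2+2/\ln2-\eta/3)\,kq$.
It follows that $\tww(P)\ge(2+2/\ln2-\eta/2)\,d$ for all large multiples $d$ of~$k$.

Every other large width is reached by adding fewer than $k$ isolated elements to such a poset, which does not decrease the twin-width.
\end{proof}

\section{Conclusions}

The worst-case twin-width of posets of width $d$ is $(2+2/\ln2+o(1))\,d$, and it never exceeds $6d-6$.
Our upper bounds use only contractions of consecutive parts of an arbitrary fixed partition into $d$ chains.
Hence this restriction, introduced in~\cite{BH}, loses nothing in the leading term of the worst case.

We have not tried to optimize the $o(1)$ term, and our proofs make it decay very slowly.
Its true order is open, as is the exact worst-case value already for $d=3$.
It would also be interesting to know whether an algorithm as simple and fast as that of Proposition~\ref{pro:simple} can attain the constant of Theorem~\ref{thm:upper}.

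\end{document}
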